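\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\QCl}{\mathbf{QCl}}
\newcommand{\SIB}{\mathbf{SIB}}
\newcommand{\SRB}{\mathbf{SRB}}
\newcommand{\fin}{\mathit{fin}}
\newcommand{\Th}{\mathit{Th}}
\newcommand{\tp}{\mathit{tp}}
\newcommand{\leaf}{\mathit{leaf}}
\newcommand{\col}{\mathit{col}}
\newcommand{\Til}{\mathit{Tiling}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Sp}{\mathcal{S}}

\title{Recursive inseparability of universal theories of a binary predicate\\ in languages with three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

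\begin{document}
\maketitle

\begin{abstract}
Rybakov proved that classical predicate logic and the theory of finite graphs are recursively inseparable in the language with one binary predicate letter $P$, three variables, and no equality. We study how far the class of models and the language can be reduced. First, we prove that the two atomic formulas $P(x,z)$ and $P(y,z)$ suffice, even for planar bipartite graphs of degree at most three and of arbitrarily large girth; this answers a question of Rybakov. Second, we prove that, with three variables and without equality, the finite graphs can be replaced by any hereditary class of finite binary relations that is monadically independent, that is, encodes all graphs with the help of unary predicates and any number of variables. Third, we determine exactly when the inseparability holds for all universal Horn theories of a binary predicate and for four families of graph classes, among them all minor-closed and all vertex-minor-closed classes. In each of these families, inseparability either holds with three variables or fails in the full first-order language.
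\end{abstract}

\section{Introduction}

\subsection{Questions considered}

By the Trakhtenbrot theorem~\cite{Tr}, no recursive set lies between the classical predicate logic $\QCl$ and the theory of finite models. Undecidability of $\QCl$ requires only one binary predicate letter and three variables~\cite{TG}, whereas the two-variable fragment is decidable~\cite{Mo}. Three-variable results for finite models and for particular theories were obtained in~\cite{RSh,R22}. Our starting point is the main classical result of Rybakov~\cite[Theorems~3.18 and~3.22]{R25}: with one binary letter, three variables, and no equality, $\QCl$ is recursively inseparable from $\SIB_\fin$ and from $\SRB_\fin$, the theories of finite symmetric irreflexive and of finite symmetric reflexive relations.

Such a statement becomes stronger when the class of finite models or the language is made smaller. We consider three questions of this kind. The first is left open at the end of~\cite{R25}:
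\begin{itemize}
\item \textit{Are $\QCl$ and $\SIB_\fin$, as well as $\QCl$ and $\SRB_\fin$, recursively inseparable if $P(x,z)$ and $P(y,z)$ are the only atomic formulas?}
\end{itemize}
For the class of all finite models, this is derived in~\cite[Section~8]{R25} from a theorem on the modal logic $\mathbf{QS5}$ announced there without proof. We give a direct proof that the answer is positive, and we need only planar bipartite graphs of degree at most three (Theorem~\ref{th:sparse}). In the full language, undecidability for finite planar cubic graphs is due to Garfunkel and Shank~\cite{GS}. For directed graphs and three variables, planarity and some other restrictions are mentioned in~\cite[Section~3.4]{R25}.

The encodings in~\cite{R22,R25} are adapted to particular theories. The second question asks for a general condition:
\begin{itemize}
\item \textit{Suppose that the finite models of a universal theory encode all finite graphs by some first-order formula. Does the Trakhtenbrot theorem then hold for this theory with three variables and without equality?}
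\end{itemize}
Classes that encode all graphs, possibly with the help of additional unary predicates, are called monadically independent. Dreier, M\"ahlmann, and Toru\'nczyk~\cite{DMT} described the patterns that such classes must contain. They also proved that a hereditary monadically independent class of graphs interprets all graphs without additional predicates; the number of variables is not restricted there. Using their patterns, we show that three variables without equality always suffice, whether or not the relation is symmetric (Theorem~\ref{th:interpret}). So the answer is positive (Theorem~\ref{th:main}). This is our main result. The number of variables cannot be lowered, heredity cannot be dropped, and here the atomic formulas cannot be restricted to $P(x,z)$ and $P(y,z)$.

The third question concerns necessary conditions:
\begin{itemize}
\item \textit{For exactly which universal theories of a binary predicate does the Trakhtenbrot theorem hold with three variables?}
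\end{itemize}
We answer it for all universal Horn theories, of which $\SIB$ and $\SRB$ are two examples (Theorem~\ref{th:horn}). We also answer it for four families of graph classes, where the criterion is unbounded clique-width (Theorem~\ref{th:graphs}). We do not answer it for arbitrary universal theories; see Section~\ref{sec:future}.

\subsection{Outline of the technique}

For the first question, a labelled grid is encoded by the distances between the leaves of a graph. Distances can be measured by keeping $x$ in place and moving $y$ and $z$ in turn, so no atomic formula connecting $x$ with $y$ is needed.

For the second question, Ramsey's theorem provides models consisting of finitely many layers in a regular position. The difficulty is to define the layers. In~\cite{DEM,DMT}, this is done by adding twins, that is, elements with the same neighbours. Without equality, twins may be indistinguishable from a single element, and with three variables they cannot be counted. So we also use pairs of elements that differ at exactly one place. A direct description of such a pair takes four variables. We arrange that the place is definable from one member of the pair, and then three variables are enough.

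\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes the notation and the tiling problem. Sections~\ref{sec:sparse}, \ref{sec:indep}, and~\ref{sec:class} treat the three questions in turn. Section~\ref{sec:concl} contains remarks, a summary, and an open problem.

\section{Preliminary constructions}
\label{sec:prelim}

\subsection{Syntax and semantics}

A \emph{model} is a non-empty set with a binary relation $P$. A \emph{graph} is a finite symmetric irreflexive model. A \emph{class} is a class of finite models closed under isomorphism; it is \emph{hereditary} if it is closed under submodels. The finite models of a universal theory form a hereditary class. The set of sentences true in all members of $\CC$ is denoted by $\Th(\CC)$.

We use three languages. The language $\LL$ consists of all first-order formulas with $P$ and equality. Its fragment $\LL_3$ consists of the formulas without equality whose variables are among $x,y,z$. The fragment $\LL_3^-$ of $\LL_3$ allows only the atomic formulas $P(x,z)$ and $P(y,z)$.

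Call $\CC$ a \emph{Trakhtenbrot class} for a language $\Lambda$ if $\QCl$ and $\Th(\CC)$ are recursively inseparable in $\Lambda$, i.e., no recursive set of $\Lambda$-sentences contains all valid $\Lambda$-sentences and is contained in $\Th(\CC)$. This property passes to larger classes and to larger languages.

For elements $u,v$ of a model, the \emph{entry} $[u,v]$ is the pair of truth values of $P(u,v)$ and $P(v,u)$. An element $w$ \emph{distinguishes} $u$ and $v$ if $[u,w]\ne[v,w]$, and it \emph{splits} a set if it distinguishes two members of the set. Write $u\approx v$ if no element distinguishes $u$ and $v$. This relation is a congruence and is expressible in $\LL_3$.

If a unary or binary relation is expressible in $\LL_3$, then it can be applied to any of the variables $x,y,z$ within $\LL_3$: permute the variables, and write $\exists y\,(x\approx y\wedge\varphi(x,y))$ for $\varphi(x,x)$. Hence, any three-variable condition built from previously expressed unary and binary relations is expressible in $\LL_3$. In particular, this applies to compositions of binary relations. We use this observation without further mention.

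\subsection{Interpretations}

A class $\KK$ is \emph{$3$-interpretable} in $\CC$ if there are $\LL_3$-formulas $\delta(x)$ and $\varepsilon(x,y)$ with the following property. For every $K\in\KK$, there are $M\in\CC$ and a map $h$ from $\delta(M)=\{u: M\models\delta(u)\}$ onto $K$ such that, for all $u,v\in\delta(M)$,
\[
M\models\varepsilon(u,v)\iff K\models P(h(u),h(v)).
\]

\begin{lemma}\label{lem:transfer}
The relation of $3$-interpretability is transitive. If a Trakhtenbrot class for $\LL_3$ is $3$-interpretable in $\CC$, then $\CC$ is a Trakhtenbrot class for $\LL_3$.
\end{lemma}

\begin{proof}
For $\varphi\in\LL_3$, obtain $\varphi'\in\LL_3$ by relativizing the quantifiers to $\delta$ and replacing $P$ with $\varepsilon$. Then $\varphi'$ says in $M$ what $\varphi$ says in $(\delta(M),\varepsilon)$. A map $h$ as above preserves and reflects all formulas without equality. This gives transitivity. It also shows that the sentence $\exists x\,\delta(x)\to\varphi'$ is valid if $\varphi$ is valid, and is refuted in $\CC$ if $\varphi$ is refuted in $\KK$. So the preimage of a recursive separating set for $\CC$ would be one for $\KK$.
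\end{proof}

\subsection{Tiling problem}

A tile type is a square with marked edges. For a finite set $T$ of tile types, a \emph{$T$-tiling} is a map $f\colon\mathbb N\times\mathbb N\to T$ under which the marks of adjacent edges agree.

\begin{proposition}[\cite{R25}]\label{prop:tiles}
Let $\mathbb X$ and $\mathbb Y$ be disjoint recursively enumerable sets. There is a computable sequence of finite sets $T_n$ of tile types, all containing a type $t_0$, such that
\begin{itemize}
\item if $n\in\mathbb X$, then no $T_n$-tiling $f$ has $f(0,0)=t_0$;
\item if $n\in\mathbb Y$, then there are a $T_n$-tiling $f$ and $r\geqslant1$ such that $f(0,0)=t_0$ and $f(i,j)=f(\min\{i,r\},\min\{j,r\})$ for all $i,j$.
\end{itemize}
\end{proposition}

These are the sets of~\cite[Section~2.3]{R25} with the type $t_1$ removed; see Proposition~2.1 and the proof of Lemma~3.2 there. The rows of the tiling are the configurations of a Turing machine that repeats its halting configuration forever, and $t_1$ is the tile for the halting state reached on $\mathbb X$. From now on, $\mathbb X$ and $\mathbb Y$ are fixed and recursively inseparable.

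\section{Two atomic formulas and sparse graphs}
\label{sec:sparse}

\subsection{Description of tilings}

Exchanging $x$ and $y$ preserves $\LL_3^-$. The following formulas belong to this language:
\[
\begin{array}{rcl}
x\doteq y&=&\forall z\,(P(x,z)\leftrightarrow P(y,z));\\
\leaf(x)&=&\exists y\,\bigl(\forall z\,(P(x,z)\to P(y,z))\wedge\neg\, x\doteq y\bigr).
\end{array}
\]
Let $Q$ be the relation of having a common $P$-successor. For $\theta(y)\in\LL_3^-$, let $\theta?$ be the relation $\{(u,v): u\doteq v\text{ and }\theta(v)\}$. A \emph{path relation} is built from $Q$ and the relations $\theta?$ by finite unions and compositions, which we read from left to right.

\begin{lemma}\label{lem:path}
From an expression for a path relation, one can compute an $\LL_3^-$-formula that defines it in every model.
\end{lemma}

\begin{proof}
We show by induction on the expression $\pi$ that $\varphi\circ\pi$ is definable for every $\varphi(x,y)\in\LL_3^-$. The relation $\varphi\circ Q$ is defined by
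\[
\exists z\,\bigl(P(y,z)\wedge\exists y\,(P(y,z)\wedge\varphi(x,y))\bigr).
\]
The relation $\varphi\circ\theta?$ is defined by $\varphi(x,y)\wedge\theta(y)$, since the truth of $\varphi$ depends only on the $\doteq$-class of the value of $y$. Unions and compositions are immediate. Finally, take $x\doteq y$ for $\varphi$.
\end{proof}

Fix $s\geqslant1$. For a given $n$, a \emph{colour} is a tuple $(t,\alpha,\beta,\xi,\eta)\in T_n\times\mathbb Z_3^2\times\{0,1\}^2$. Identify the colours with the numbers $1,\dots,k$ and put $m=s(k+5)$. For a colour $c$, let
\[
\col_c(x)=\leaf(x)\wedge\exists y\,\bigl(\leaf(y)\wedge Q^{s(c+5)}(x,y)\wedge\neg Q^{s(c+5)-1}(x,y)\bigr).
\]
Let $H$ be the union of the relations $\col_c?\circ Q^{5m}\circ\col_{c'}?$, for all $c,c'$ with $\alpha'=\alpha+1$ and $\beta'=\beta$, and of the relations $\col_c?$, for all $c$ with $\xi=1$. Define $V$ in the same way, using the conditions $\alpha'=\alpha$, $\beta'=\beta+1$, and $\eta=1$. By Lemma~\ref{lem:path}, we can compute an $\LL_3^-$-sentence $\Til_n^s$ saying that
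\begin{itemize}
\item[(T1)] no element has two colours;
\item[(T2)] some element has a colour whose tile is $t_0$;
\item[(T3)] every coloured element has an $H$-successor and a $V$-successor;
\item[(T4)] the tiles of $H$-related elements match horizontally, and those of $V$-related elements match vertically;
\item[(T5)] $H\circ V=V\circ H$.
\end{itemize}

\begin{lemma}\label{lem:X}
If $n\in\mathbb X$, then $\neg\Til_n^s\in\QCl$.
\end{lemma}

\begin{proof}
Suppose that $\Til_n^s$ has a model. Choose $a_{0,0}$ by (T2). Successors under $H$ and $V$ are coloured, so (T3) gives elements with $a_{i,i}\,H\,a_{i+1,i}\,V\,a_{i+1,i+1}$ for all $i$. The remaining $a_{i,j}$ are obtained from (T5), moving away from the diagonal. For $i>j$, the path $a_{i,j}\,V\,a_{i,j+1}\,H\,a_{i+1,j+1}$ supplies $a_{i+1,j}$. For $i\leqslant j$, the path $a_{i,j}\,H\,a_{i+1,j}\,V\,a_{i+1,j+1}$ supplies $a_{i,j+1}$. By (T1) and (T4), the tiles of these elements form a $T_n$-tiling with $t_0$ at the origin, contrary to Proposition~\ref{prop:tiles}.
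\end{proof}

\subsection{Finite countermodels}

Let $\Sp_s$ be the class of planar bipartite graphs of degree at most three in which every cycle, and every path between two distinct vertices of degree three, has length greater than $s$.

\begin{lemma}\label{lem:Y}
If $n\in\mathbb Y$, then $\Til_n^s$ is true in some $G\in\Sp_s$ and in the line graph of $G$.
\end{lemma}

\begin{proof}
Take $f$ and $r$ from Proposition~\ref{prop:tiles}. Give the node $(i,j)$ of the square grid $\{0,\dots,r\}^2$ the colour $(f(i,j),i\bmod3,j\bmod3,\xi,\eta)$, where $\xi=1$ means $i=r$ and $\eta=1$ means $j=r$. Replace each node of colour $c$ with a path of length $2s(c+5)$, its \emph{spine}. Replace each grid edge with a path of length $6m$. Attach the paths for the edges at a node to its spine, in their cyclic order, at distinct positions among $2s,4s,6s,8s$. The resulting graph $G$ belongs to $\Sp_s$. Its leaves are the ends of the spines, and they all lie on one side of the bipartition.

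No two vertices of $G$ have two common neighbours. So $\leaf$ can hold only at leaves, and it does hold at each of them. Also, a leaf is $\doteq$-related only to itself. For $d\geqslant1$, two leaves are $Q^d$-related if, and only if, their distance is at most $2d$. This distance is at most $2m$ for leaves of one node, between $6m$ and $10m$ for leaves of adjacent nodes, and at least $12m$ otherwise. Hence, $\col_c$ holds exactly at the leaves of the nodes of colour $c$.

It follows that $H$ connects both leaves of $(i,j)$ with both leaves of $(i+1,j)$ when $i<r$, is the identity on the leaves with $i=r$, and has no other pairs. The description of $V$ is symmetric. Conditions (T1)--(T5) follow; for (T4) at the border, use $f(r,j)=f(r+1,j)$ and $f(i,r)=f(i,r+1)$.

In the line graph, too, no two vertices have two common neighbours, and $\leaf$ holds exactly at the end edges of the spines. Let two distinct leaves of $G$ be at distance $2d$. Their edges are at distance $2d-1$ in the line graph. A shortest path between the leaves passes through a vertex of degree three, so the corresponding path in the line graph uses a side of a triangle and can be lengthened by one. Thus, the shortest even walk has length $2d$. So the relations $Q^d$ on leaves are the same in both graphs, and the same verification applies.
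\end{proof}

\begin{theorem}\label{th:sparse}
For every $s\geqslant1$, both $\Sp_s$ and the class of line graphs of its members are Trakhtenbrot classes for $\LL_3^-$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:X} and~\ref{lem:Y}, a recursive separating set would separate $\mathbb X$ from $\mathbb Y$.
\end{proof}

\begin{corollary}\label{cor:question}
In the language whose only atomic formulas are $P(x,z)$ and $P(y,z)$, the logic $\QCl$ is recursively inseparable from $\SIB_\fin$ and from $\SRB_\fin$.
\end{corollary}

\begin{proof}
For $\SIB_\fin$, use Theorem~\ref{th:sparse}. For $\SRB_\fin$, negate every atomic formula and complement the relation, as in~\cite{R25}.
\end{proof}

\section{Monadically independent classes and three variables}
\label{sec:indep}

\subsection{Arrays}

A class $\CC$ is \emph{monadically independent} if there is a first-order formula $\varphi(x,y)$, with equality, additional unary letters, and any number of variables, such that every graph is isomorphic to the relation defined by $\varphi$ on a subset of some expansion of a member of $\CC$. For hereditary classes, this is equivalent to the independence property of model theory~\cite{BL}; we shall not need this fact.

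An \emph{$r$-crossing of order $n$} is a graph with vertices $a_i$, $b_j$, $c^t_{ij}$, where $1\leqslant i,j\leqslant n$ and $1\leqslant t\leqslant r$. Its \emph{layers} are the $r+2$ families $a,c^1,\dots,c^r,b$. Its edges are those of the paths $c^1_{ij}\dots c^r_{ij}$ together with the following ones. In the \emph{star} crossing, $a_i$ is adjacent to all $c^1_{ij}$, and $b_j$ to all $c^r_{ij}$. In the \emph{clique} crossing, in addition, the neighbourhood of each $a_i$ and of each $b_j$ is a clique. In the \emph{half-graph} crossing, $a_i$ is adjacent to $c^1_{i'j}$ for $i\leqslant i'$, and $b_j$ to $c^r_{ij'}$ for $j\leqslant j'$. A \emph{flipped} crossing is obtained by complementing the adjacency within some layers and between some pairs of layers. The \emph{comparability grid} of order $n$ is the comparability graph of the product of two $n$-element chains.

\begin{theorem}[{\cite[Theorem~1.6]{DMT}}]\label{th:DMT}
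A class of graphs is monadically independent if, and only if, there is $r\geqslant1$ such that, for every $n$, some member has an induced subgraph that is a flipped star, clique, or half-graph $r$-crossing of order $n$, or the comparability grid of order $n$.
\end{theorem}

We need a form of these patterns for arbitrary binary relations. The next definition and the use of minimal length are variants of the transformers of~\cite{DMT}. Let $\tp(u,v)$ be the atomic type of the pair $(u,v)$, including equality. An \emph{array of length $r\geqslant 1$} for $\CC$ is a model whose finite submodels belong to $\CC$ and whose elements are named $a_i$, $b_j$, $c^t_{ij}$, where $i,j\in\mathbb Q$ and $1\leqslant t\leqslant r$. An element may have several names. We call $i$ the \emph{first} and $j$ the \emph{second} index, and we require the following:
\begin{itemize}
\item[(A1)] the type of two named elements depends only on their layers, on the sign of the difference of their first indices (if both have one), and on the same sign for the second indices;
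\item[(A2)] neither $\tp(a_i,c^1_{i'j})$ nor $\tp(b_j,c^r_{ij'})$ is constant;
\item[(A3)] if $t<r$ and $(i,j)\ne(i',j')$, then $\tp(c^t_{ij},c^{t+1}_{ij})\ne\tp(c^t_{ij},c^{t+1}_{i'j'})$.
\end{itemize}

\begin{lemma}\label{lem:array}
Every hereditary monadically independent class $\CC$ has an array.
\end{lemma}

\begin{proof}
For $M\in\CC$, let $M^\circ$ be the graph on $M\times\{0,1,2\}$ with the edges $(u,0)(u,1)$ and $(u,1)(u,2)$ for all $u$, and the edges $(u,0)(v,2)$ whenever $P(u,v)$. When the three copies of $M$ are marked by unary predicates, $P$ is definable on the middle copy. So the graphs $M^\circ$ form a monadically independent class, and Theorem~\ref{th:DMT} applies. In a comparability grid on $\{0,\dots,n\}^2$, use the names $a_i=(i,0)$, $b_j=(0,j)$, $c^1_{ij}=(i,j)$ for $i,j\geqslant1$. Thus, for some $r$, we have arbitrarily large finite patterns in which adjacency satisfies the analogues of (A1)--(A3).

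Label each quadruple $i<i'$, $j<j'$ by the copy numbers of the vertices with these indices and by the atomic type of their projections to $M$. By the product Ramsey theorem, there are arbitrarily large subpatterns with a constant label. There are finitely many labels, so one label occurs for all sizes. It determines a model with rational indices that satisfies (A1). Each finite submodel embeds in some $M\in\CC$, and so belongs to $\CC$. Adjacency in $M^\circ$ is determined by the copy numbers and by the type of the projections, which gives (A2) and (A3).
\end{proof}

For signs $\sigma,\tau\in\{-,0,+\}$, let $f_{st}(\sigma,\tau)$ be $\tp(c^s_{ij},c^t_{i'j'})$, where $i-i'$ has sign $\sigma$ and $j-j'$ has sign $\tau$.

\begin{lemma}\label{lem:minimal}
In an array for $\CC$ of the least possible length $r$,
\begin{itemize}
\item[(i)] $\tp(a_i,c^t_{i'j})$ is constant for $t>1$, and $\tp(b_j,c^t_{ij'})$ is constant for $t<r$;
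\item[(ii)] $f_{st}(\cdot,\tau)$ is constant for $\tau\ne0$ unless $s=t=1$, and $f_{st}(\sigma,\cdot)$ is constant for $\sigma\ne0$ unless $s=t=r$;
\item[(iii)] $f_{st}$ is constant if $|s-t|>1$;
\item[(iv)] different names denote different elements.
\end{itemize}
\end{lemma}

\begin{proof}
The two ends of an array are symmetric, so we consider one of them.

(i) Otherwise, delete the layers $c^1,\dots,c^{t-1}$.

(ii) Suppose that $f_{st}(\cdot,\tau)$ is not constant. Exchanging $s$ and $t$ if necessary, assume that $t>1$. Take $c^s_{i0}$ as the new $a_i$. In the layers $c^t,\dots,c^r,b$, keep only the second indices $j$ for which $-j$ has sign $\tau$; they are ordered like $\mathbb Q$. This is a shorter array.

(iii) By (ii), $f_{st}$ is constant on the eight pairs other than $(0,0)$. If its value at $(0,0)$ is different, delete the layers between $c^s$ and $c^t$.

(iv) By (A2) and (A3), two names from one layer have different types with some named element, so they denote different elements. Suppose that names from two layers denote the same element. If they are $c^s_{ij}$ and $c^t_{ij}$ with $s<t$, then these layers coincide, and we can delete $c^{s+1},\dots,c^t$. Otherwise, an index of one name can be changed without changing the signs in (A1). Then two names from one layer denote the same element, which is impossible.
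\end{proof}

Since $[u,u]$ is constant on each layer, the type of two distinct elements of given layers is determined by their entry. So we may speak of entries instead of types.

Call an array of the least length \emph{ordered} if $[a_0,c^1_{10}]\ne[a_1,c^1_{00}]$, or $[a_0,a_1]\ne[a_1,a_0]$, or one of the two analogous conditions holds for $b$ and $c^r$. Let $\KK_0$ be the class of connected graphs in which every vertex has degree at least three. We interpret $\KK_0$ first without and then with an ordered array. In both proofs, \emph{definable} means definable by an $\LL_3$-formula that does not depend on the graph $K\in\KK_0$ being encoded.

\subsection{The unordered case}

\begin{lemma}\label{lem:unordered}
If $\CC$ has an array but no ordered array, then $\KK_0$ is $3$-interpretable in $\CC$.
\end{lemma}

\begin{proof}
Take an array of the least length. For $\tau\ne0$, we have $f_{11}(-,\tau)=f_{11}(+,\tau)$: otherwise, the construction in Lemma~\ref{lem:minimal}(ii), with $s=t=1$, gives an ordered array. Similarly, $f_{rr}(\sigma,-)=f_{rr}(\sigma,+)$ for $\sigma\ne0$. Let $L(u)$ be the layer of $u$. Together with Lemma~\ref{lem:minimal}, this gives a function $F$ such that $[u,v]=F(L(u),L(v))$ whenever $u$ and $v$ share neither a first nor a second index.

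Call distinct $u$ and $v$ \emph{linked} if $[u,v]\ne F(L(u),L(v))$. This relation is symmetric. By (A2), (A3), and Lemma~\ref{lem:minimal}, the links are the edges of the paths $a_i\,c^1_{ij}\dots c^r_{ij}\,b_j$, possibly together with all pairs $c^1_{ij}c^1_{ij'}$ (\emph{row links}), and possibly with all pairs $c^r_{ij}c^r_{i'j}$ (\emph{column links}).

Let $K\in\KK_0$. Use its vertices as first indices and its edges as second indices. Let $W$ consist of all $c^t_{ve}$ with $v\in e$, of all $a_v$ if there are no row links, and of all $b_e$ if there are no column links. The link graph on $W$ is obtained from $K$ by replacing each edge with a path of a fixed length $\ell$. Without row links, the vertices of $K$ are kept and $\ell\geqslant3$. With row links, each vertex becomes a clique that has one member for each incident edge. In both cases, all degrees are at least two, and
\begin{itemize}
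\item[$(*)$] for distinct $u,v\in W$, at least two elements of $W\setminus\{u,v\}$ are linked to exactly one of $u,v$.
\end{itemize}
Indeed, two members of one of the cliques have different neighbours outside it. Any other two vertices have at most one common neighbour, and have none if they are linked.

For each layer $L$, add two \emph{single} elements of $L$ and six linked \emph{pairs}, each with one member in $L$ and one in another layer. Use fresh indices for every single element and every pair, so that no other links arise. Let $\Pi$ be the set of added elements, and let $\Pi_1$ be the set of members of the pairs. Our model is $M=W\cup\Pi$; it belongs to $\CC$.

Call $u$ and $v$ \emph{alike} if $F(L(u),\cdot)=F(L(v),\cdot)$. We make three observations about $M$.
\begin{itemize}
\item[(O1)] Distinct elements of $\Pi_1$ in one layer are not $\approx$-equivalent, since the partner of either one distinguishes them.
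\item[(O2)] If $u$ and $v$ are not alike, then four pairwise inequivalent elements of $\Pi_1$ distinguish them. To see this, take $L$ with $F(L(u),L)\ne F(L(v),L)$, and take the members in $L$ of four pairs that contain neither $u$ nor $v$.
\item[(O3)] If $u\in W$ and $v\ne u$ are alike, then two elements of $W\setminus\{u,v\}$ distinguish them. For $v\in W$, use $(*)$; for $v\in\Pi$, use two neighbours of $u$.
\end{itemize}
In particular, an element of $W$ is $\approx$-equivalent only to itself.

\begin{sublemma}\label{sub:probes}
There is a definable set $\Pi_0$ such that $\Pi_1\subseteq\Pi_0\subseteq\Pi$.
\end{sublemma}

\begin{proof}
For entries $p\ne q$, write $x\preccurlyeq y$ if every $z\not\approx x,y$ that distinguishes $x$ and $y$ has $[x,z]=p$ and $[y,z]=q$. Define
\[
\begin{array}{rcl}
D^1_{pq}(y,z)&=&z\not\approx y\;\wedge\;[y,z]=q\;\wedge\;\forall x\,(x\not\approx y\wedge x\preccurlyeq y\to[x,z]=p);\\
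D^2_{pq}(y,z)&=&z\not\approx y\;\wedge\;[y,z]=q\;\wedge\;\forall x\,(x\not\approx y\wedge x\not\approx z\wedge x\preccurlyeq y\to[x,z]=p).
\end{array}
\]
Say that $x$ is \emph{near} $y$ if $x\not\approx y$ and, for one of these finitely many relations $D$,
\[
\forall x\forall z\,\bigl(D(y,x)\wedge D(y,z)\to x\approx z\bigr)\;\wedge\;
\forall z\,\bigl(z\not\approx x\wedge z\not\approx y\wedge[x,z]\ne[y,z]\to D(y,z)\bigr).
\]
Whenever $x$ is near $y$, put into $\Pi_0$ the element $y$ and every $z\not\approx x,y$ that distinguishes $x$ and $y$. The set $\Pi_0$ is definable, and hence closed under $\approx$.

If $x$ is near $y$, then all elements that distinguish them lie in the $\approx$-classes of $x$, of $y$, and of at most one more element. By (O2), $x$ and $y$ are alike. By (O3), both lie in $\Pi$. Then no element of $W$ distinguishes them. Thus, $\Pi_0\subseteq\Pi$.

Call a layer $L$ \emph{plain} if $[u,u]=F(L,L)$ for $u\in L$. Let $\{y,z\}$ be one of the added pairs. If both its layers are plain, we use $D^1$. Otherwise, we assume that $L(y)$ is not plain and use $D^2$. In both cases, take $p=F(L(y),L(z))$ and $q=[y,z]$, and denote the relation by $D$. Let $e$ be a single element of $L(y)$. The element $z$ distinguishes $e$ and $y$, and no element other than $e,y,z$ does. So $e\not\approx y$ and $e\preccurlyeq y$.

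First, $D(y,w)$ implies $w=z$. Otherwise, $F(L(y),L(w))=[y,w]=q$. In the plain case, this gives $[e,w]=q$, even if $w=e$. In the other case, the two single elements of $L(y)$ are inequivalent, so we may take $e\not\approx w$, and again $[e,w]=q$. Both conclusions contradict $D(y,w)$.

Second, $z\not\approx y$ implies $D(y,z)$. Let $x$ satisfy the premise in the definition of $D$. By (O1), one of the six pairs added for $L(z)$ contains neither $x$ nor $y$ and has a member $z'\in L(z)$ with $z'\not\approx x,y$. Since $[y,z']=p$ and $x\preccurlyeq y$, we get $F(L(x),L(z))=[x,z']=p$. Now $x\ne y$, and $x=z$ is possible only in the plain case. Hence, $[x,z]=p$.

So $e$ is near $y$, and $y\in\Pi_0$. Also, $z\not\approx e$, since $z$ splits $\Pi_1\cap L(y)$ and $e$ does not. Therefore, $z\in\Pi_0$, whether or not $z\approx y$.
\end{proof}

An element $x$ belongs to $\Pi$ if, and only if, there is $y\in\Pi_0$ such that no $z\notin\Pi_0$ with $z\not\approx x$ distinguishes $x$ and $y$. Indeed, for $x\in\Pi$, take any $y\in\Pi_1\cap L(x)$. For $x\in W$, let $L$ be the layer of a neighbour of $x$; then $x$ splits $(W\cap L)\setminus\{x\}$, and no element of $\Pi$ does. Thus, $\Pi$ and $W$ are definable.

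Say that $y\in\Pi$ \emph{represents} $x\in W$ if no $z\in\Pi$ with $z\not\approx y$ distinguishes them. A single element of $L(x)$ represents $x$. By (O2), $x$ and any of its representatives are alike. So distinct $x,z\in W$ are linked if, and only if, $[y,z]\ne[x,z]$ for some representative $y$ of $x$. Hence, the link graph on $W$ is definable, and so is equality on $W$.

It remains to recover $K$ from the link graph. Suppose that there are no row links. Then the girth is at least nine. Let $R$ relate distinct vertices that have a common neighbour. Three pairwise $R$-related vertices have a common neighbour, and no two vertices have two common neighbours. So $x$ has degree at least three if, and only if, it has neighbours $y,z$ with $R(y,z)$ and $(R\circ R)(y,z)$. These elements are the vertices of $K$, and two distinct ones are adjacent in $K$ exactly when a walk of length $\ell$ joins them.

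Suppose that there are row links. Then the members of the cliques are the vertices that lie on triangles, and lying on a common triangle is the equivalence whose classes are the cliques. Two different cliques correspond to adjacent vertices of $K$ exactly when a walk of length $\ell$ joins them. In both cases, we obtain the required formulas $\delta$ and $\varepsilon$.
\end{proof}

\subsection{The ordered case}

\begin{lemma}\label{lem:ordered}
If $\CC$ has an ordered array, then $\KK_0$ is $3$-interpretable in $\CC$.
\end{lemma}

\begin{proof}
We may assume that the array is ordered at the end $a$. Let $X$ be a non-empty finite set with linear orders $<_1$ and $<_2$. For $\alpha\in X$, let $i=j$ be its rank in $<_1$, let $i'$ be $|X|$ plus its rank in $<_2$, and take the elements
\begin{equation}\label{eq:fold}
a_i,\ c^1_{ij},\dots,c^r_{ij},\ b_j,\ c^r_{i'j},\dots,c^1_{i'j},\ a_{i'}.
\end{equation}
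Call the $2r+3$ places in this list \emph{sorts}, and let $(t,\alpha)$ be the element of sort $t$ taken for $\alpha$. These elements are distinct, and every non-empty set of them is a model in $\CC$. By (A1), there are functions $F_{st}$, independent of $X$, such that
\[
[(s,\alpha),(t,\beta)]=F_{st}(\sigma,\tau),
\]
where $\sigma$ and $\tau$ are the signs comparing $\alpha$ with $\beta$ in the two orders. The domain of $F_{st}$ is $\{-,+\}^2\cup\{(0,0)\}$.

Say that $t$ \emph{sees $<_1$ through $s$} if $F_{st}(-,\tau)\ne F_{st}(+,\tau)$ for some $\tau\ne0$. In this case, $s$ also sees $<_1$ through $t$. Seeing $<_2$ is defined in the same way. A \emph{route} is a sequence $t_1,\dots,t_m$ of distinct sorts such that $t_1$ sees $<_1$, $t_m$ sees $<_2$, and no $F_{t_kt_{k+1}}$ is constant. Since the array is ordered, (A2) and (A3) show that the list~\eqref{eq:fold} is a route.

Fix a shortest route. Among its sorts, only $t_1$ sees $<_1$, and only $t_m$ sees $<_2$. Hence, for $k\ne l$, the function $F_{t_kt_l}$ is constant on $\{-,+\}^2$. If $|k-l|>1$, it is constant everywhere, since the route is shortest. Choose a sort $t_0$ through which $t_1$ sees $<_1$ and a sort $t_{m+1}$ through which $t_m$ sees $<_2$. Call a sort $t$ \emph{plain} if $F_{tt}$ is constant. Exchanging the two orders if necessary, we have one of two cases.
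\begin{itemize}
\item \emph{Case 1}: $t_0$ can be chosen non-plain. We choose it so.
\item \emph{Case 2}: all choices of $t_0$ and of $t_{m+1}$ are plain. Then no sort of the route sees an order through itself.
\end{itemize}

Let $K\in\KK_0$. Take a closed walk that traverses all its edges, and let $d\geqslant6$ be its length. Go round it $4m+16$ times, obtaining a word $v_1\dots v_n$ with $v_1=v_n$. We call $v_i$ the \emph{letter} of position $i$.

Let $X$ consist of the positions $1,\dots,n$, some $A$-points, and some $B$-points. In $<_1$, the positions come in their natural order. Each of the $n+1$ gaps, including the two outer ones, contains two $A$-points in Case~1 and one in Case~2. In $<_2$, the positions are grouped into blocks according to their letters. Each gap between blocks, and each of the two outer gaps, contains one $B$-point.

In $<_2$, place the $A$-points before or after all other points, so that their sign relative to the positions witnesses that $t_1$ sees $<_1$ through $t_0$. Order them either as in $<_1$ or in reverse. In Case~1, choose the direction so that the entries between the corresponding distinct elements of sort $t_0$ differ from $F_{t_0t_0}(0,0)$. Similarly, in $<_1$, place the $B$-points before or after all other points, as required for $t_m$ to see $<_2$ through $t_{m+1}$.

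Let $A=L_0$ consist of the elements of sort $t_0$ over the $A$-points. For $1\leqslant k\leqslant m$, let $L_k$ consist of the elements of sort $t_k$ over the positions. Let $B=L_{m+1}$ consist of the elements of sort $t_{m+1}$ over the $B$-points. The model $M=L_0\cup\dots\cup L_{m+1}$ belongs to $\CC$ and has the following properties.
\begin{itemize}
\item[(B1)] If $|k-l|>1$, the entries between $L_k$ and $L_l$ are constant.
\item[(B2)] If $1\leqslant k<m$, the entries between $L_k$ and $L_{k+1}$ take one value on \emph{mates}, i.e., elements over the same position, and another value on all other pairs.
\item[(B3)] An element of $A$ has one entry with the elements of $L_1$ before its gap and another with those after it. These two values are the same for all elements of $A$. The same holds for $B$, $L_m$, and the order $<_2$.
\item[(B4)] In Case~2, the entries between distinct elements of any one $L_k$ are constant. In $A$, they also equal $[a,a]$.
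\end{itemize}
Call an element of $A\cup B$ \emph{outer} or \emph{inner} according to its gap. For $1\leqslant k\leqslant m$, every element of $L_k$ splits both $L_{k-1}$ and $L_{k+1}$. The first and the last element of $L_1$ are distinguished by every inner element of $A$ and, since $v_1=v_n$, by no element of $B$.

\begin{sublemma}\label{sub:distinguish}
Two distinct elements of $M$ are distinguished by a third one, unless they lie in the same gap of $A$, or one is outer in $A$ and the other is outer in $B$.
\end{sublemma}

\begin{proof}
Let $u\in L_k$, $v\in L_l$, and $k\leqslant l$. If $k=l\geqslant1$, an element of $L_{k-1}$ distinguishes them. If $k=l=0$ and the gaps differ, an element of $L_1$ does. If $1\leqslant k<l$, then $u$ splits $L_{k-1}$ and $v$ does not. If $0=k<l\leqslant m$, then $v$ splits $L_{l+1}$ and $u$ does not. Finally, let $u\in A$ and $v\in B$. If $u$ is inner, use the first or the last element of $L_1$. If $u$ is outer and $v$ is inner, then $v$ splits $L_m$ and $u$ does not.
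\end{proof}

\begin{sublemma}\label{sub:case1}
In Case~1, there is a definable set $A'\supseteq A$ such that $A'\setminus A$ contains only outer elements of $B$, and an element outside $A'$ splits $A'$ only if it splits $A$.
\end{sublemma}

\begin{proof}
If $a,a'\in A$ are distinct, then $[a,a']\ne[a,a]$, so $a\not\approx a'$. If $a\approx b$ for some $b\in B$, then (B1) gives $[a,a']=[b,a']=[b,a]=[a,a]$, a contradiction. By Sublemma~\ref{sub:distinguish}, $\approx$ is therefore equality.

Call two distinct elements \emph{twins} if no third element distinguishes them, and let $A'$ be the definable set of elements that have a twin. The two $A$-points of a gap are consecutive in both orders, so $A\subseteq A'$. By Sublemma~\ref{sub:distinguish}, any other member of $A'$ is an outer element of $B$ with a twin in $A$. It has the same entries as this twin with all elements outside $A'$.
\end{proof}

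\begin{sublemma}\label{sub:case2}
In Case~2, there is a definable interval $A'$ of $A$ that contains every element with at least $d+2m+6$ positions on each side of its gap.
\end{sublemma}

\begin{proof}
By Sublemma~\ref{sub:distinguish}, every $\approx$-class is a singleton or consists of two outer elements. Let $p$ and $q$ be the two values of $[a,c]$ for $a\in A$ and $c\in L_1$. If $m>1$, name them so that
\begin{itemize}
\item[$(\dagger)$] it is not the case that $[u,c]$, for $u\in L_2$ and $c\in L_1$, is $q$ on mates and $p$ on the other pairs.
\end{itemize}
Write $x\leqslant y$ if every $z$ that distinguishes $x$ and $y$ has $[x,z]=p$ and $[y,z]=q$. This is a preorder whose equivalence is $\approx$; let $<$ be its strict part. By (B1), (B3), and (B4), $A$ is a $<$-chain, ordered like its gaps or in reverse. Define
\[
D(y,z)\;=\;[y,z]=q\;\wedge\;\forall x\,(x<y\wedge x\not\approx z\to[x,z]=p).
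\]
Call $(x,y)$ a \emph{step} if $x<y$, all $z$ with $D(y,z)$ are $\approx$-equivalent, and $D(y,z)$ holds for every $z$ that distinguishes $x$ and $y$. This relation is definable. The two members of a step are distinguished only by the elements of one $\approx$-class, and so by at most two elements.

\emph{Claim 1. If $y\in A$ has at least $d$ positions on each side and $x$ is its predecessor in $A$, then $(x,y)$ is a step.}

Let $z\in L_1$ be the only element that distinguishes $x$ and $y$. Suppose that $w\ne z$ and $[y,w]=q$. Then $[x,w]=q$, so $x$ refutes $D(y,w)$ unless $w=x$. If $w=x$, the predecessor of $x$ refutes it by (B4).

It remains to prove $D(y,z)$. Otherwise, there is $u<y$ with $u\ne z$ and $[u,z]=q$. The set $Y=\{c\in L_1:[y,c]=p\}$ covers $d$ consecutive positions, and $[u,c]=p$ for all $c\in Y$. So $u$ splits $L_1\setminus\{u\}$, and (B1) and (B4) give $u\in A\cup L_2$. If $u\in A$, then $u\leqslant x$, whence $[u,z]=p$. If $u\in L_2$ and $m>1$, then $u$ is the mate of $z$, contrary to $(\dagger)$. If $m=1$ and $u\in B$, take $c\in Y$ with the same letter as $z$; then $[u,z]=[u,c]=p$. This proves Claim~1.

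\emph{Claim 2. A sequence of $m+3$ elements in which consecutive elements form steps contains an element of $A$.}

Suppose that it does not. If $m>1$, two elements of one $L_k$, where $1\leqslant k\leqslant m$, are incomparable, as their mates in an adjacent layer show. If $m=1$, two elements of $L_1$ do not form a step. Indeed, they are distinguished by two inner elements of $A$ or, if their positions are consecutive and so carry different letters, by an inner element of $A$ and one of $B$. In both situations, the sequence contains two elements of $B$. They are distinguished by at most $2(m+2)$ elements. But they are distinguished by a whole block of $L_m$, which has at least $4m+16$ elements. This proves Claim~2.

A \emph{ladder} is a sequence of $2m+6$ elements in which consecutive elements form steps. Let $A'$ consist of all $y$ such that the last element of some ladder is $\leqslant y$ and the first element of some ladder is $\geqslant y$. This set is definable and convex. By Claim~1, it contains the required elements.

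Let $y\in A'$. By Claim~2, each ladder contains two elements of $A$, so $a\leqslant y\leqslant a'$ for some inner $a,a'\in A$. Hence, $[y,w]=[a,w]$ whenever $[a,w]=[a',w]$. It follows that $y$ distinguishes the first and the last element of $L_1$, so $y\notin B$. It also follows that $y$ splits no $L_k$ with $k\geqslant2$, so $y\notin L_1\cup\dots\cup L_m$. Thus, $A'\subseteq A$.
\end{proof}

We finish both cases together. In Case~1, let $J$ be the set of all positions. In Case~2, let $J$ be the interval of positions between the two ends of $A'$. In both cases, $J$ contains $d+1$ consecutive positions. So every vertex of $K$ occurs as a letter in $J$, and two vertices are adjacent exactly when they occur at consecutive positions of $J$.

Put $L_0'=A'$. For $k\leqslant m$, let $L'_{k+1}$ consist of the elements outside $L_0'\cup\dots\cup L_k'$ that split $L_k'$. These sets are definable. By induction, (B1)--(B4) and Sublemmas~\ref{sub:case1} and~\ref{sub:case2} show that $L_k'$ is the part of $L_k$ over $J$ for $1\leqslant k\leqslant m$, and that $L'_{m+1}$ is the set of inner elements of $B$.

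For $x,y\in L_1'$, the position of $x$ precedes that of $y$ exactly when some $z\in A'$ has the first of the two entries of (B3) with $x$ and the second with $y$. Transferring this order along mates, we define the relation $R$ of having consecutive positions, in either order, on $L_m'$. The relation $E$ of having the same letter is also definable on $L'_m$: it holds when no element of $L'_{m+1}$ distinguishes the two elements. Take $L_m'$ for $\delta$, take $E\circ R\circ E$ for $\varepsilon$, and map each element to its letter.
\end{proof}

\subsection{Trakhtenbrot theorem for three variables}

\begin{theorem}\label{th:interpret}
A hereditary class $\CC$ is monadically independent if, and only if, the class of all graphs is interpretable in $\CC$ with three variables and without equality, i.e., is $3$-interpretable in $\CC$.
\end{theorem}

\begin{proof}
For the `if' part, restrict $\varepsilon$ to a set containing one preimage of each vertex. For the converse, by Lemmas~\ref{lem:transfer}, \ref{lem:array}, \ref{lem:unordered}, and~\ref{lem:ordered}, it suffices to interpret all graphs in $\KK_0$.

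Let $G$ be a graph with vertex set $U$. We may assume that $|U|\geqslant2$, since two isolated vertices can be mapped onto one. Form a clique on $U$ and two new vertices $o_1,o_2$. For each $e\subseteq U$ that is a singleton or an edge of $G$, add a vertex $w_e$ adjacent to $o_1$, $o_2$, and the members of $e$. The resulting graph belongs to $\KK_0$, and $\approx$ is equality in it. The vertices $w_e$ are those whose neighbours form a clique, and $o_1,o_2$ are those adjacent to all other vertices. So $U$ is definable. Two distinct members of $U$ are adjacent in $G$ exactly when some $w_e$ is adjacent to both.
\end{proof}

\begin{theorem}\label{th:main}
Let $\CC$ be a hereditary monadically independent class of finite models. Then $\QCl$ and $\Th(\CC)$ are recursively inseparable in the language with one binary predicate letter, three variables, and no equality.
\end{theorem}

\begin{proof}
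Combine Theorems~\ref{th:sparse} and~\ref{th:interpret} with Lemma~\ref{lem:transfer}.
\end{proof}

The theorem applies, for example, to permutation graphs, which include the comparability grids, and to partial orders of dimension two, which define them. It also applies to every hereditary class that satisfies the following condition:
\begin{itemize}
\item[(I)] for every $n$, some member has elements $u_1,\dots,u_n$ and $v_J$, for $J\subseteq\{1,\dots,n\}$, such that $P(u_i,v_J)$ holds exactly when $i\in J$.
\end{itemize}
Indeed, a graph on $u_1,\dots,u_n$ is encoded by marking the elements $v_J$ for its edges $J$. Tournaments, bipartite graphs, complements of bipartite graphs, and split graphs satisfy~(I).

\section{Exact criteria}
\label{sec:class}

For the separability results, we use the following standard facts; see~\cite{CE}. Given $k$ and a sentence, one can decide whether the sentence is true in all graphs of clique-width at most $k$, and whether it is true in all finite relational structures of tree-width at most $k$. Bounded tree-width implies bounded clique-width, and the converse holds for graphs of bounded degree.

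\subsection{Universal Horn theories}

The finite models of a universal Horn theory, with or without equality, are closed under submodels and finite direct products. Let $\rho$ and $\lambda$ be the universal closures of
\[
\begin{array}{l}
P(a,c)\wedge P(b,c)\wedge P(b,d)\to P(a,d),\\
P(w,u)\wedge P(w,u')\wedge P(u,v)\wedge P(u',v')\to P(u,v'),
\end{array}
\]
respectively. Let $\lambda'$ be obtained from $\lambda$ by exchanging the arguments of $P$.

\begin{lemma}\label{lem:horn:dec}
The theories of the finite models of $\rho\wedge\lambda$ and of $\rho\wedge\lambda'$ are decidable in $\LL$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to consider a finite model $M$ of $\rho\wedge\lambda$. By $\rho$, the relation $P$ is a union of non-empty rectangles $X_i\times Y_i$, $i\in I$, where the $X_i$ are pairwise disjoint and so are the $Y_i$. By $\lambda$, each $Y_i$ meets at most one $X_j$. Let $X$ and $Y$ be the unions of the $X_i$ and of the $Y_i$.

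Define a function $h$ on the disjoint union of $M$ and $I$. Put $h(i)=j$ if $Y_i$ meets $X_j$; put $h(u)=i$ if $u\in Y_i$ or $u\in X_i\setminus Y$; elsewhere, let $h$ be the identity. Then $P(u,v)$ holds if, and only if, $u\in X$, $v\in Y$, and $h(v)$ equals $h(h(u))$ or $h(u)$, according as $u\in Y$ or $u\notin Y$.

So fixed formulas define every finite model of $\rho\wedge\lambda$ in a finite structure with one unary function and unary predicates $M,X,Y$. A sentence $\varphi$ is true in all finite models of $\rho\wedge\lambda$ exactly when the translation of $\rho\wedge\lambda\to\varphi$ is true in all such structures with $M\ne\varnothing$. These structures form a first-order definable class of tree-width at most two, so this is decidable.
\end{proof}

\begin{lemma}\label{lem:horn:ind}
Let $\CC$ be closed under finite direct products. If neither $\rho\wedge\lambda$ nor $\rho\wedge\lambda'$ belongs to $\Th(\CC)$, then $\CC$ is monadically independent.
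\end{lemma}

\begin{proof}
Suppose that $a,b,c,d$ refute $\rho$ in some $M\in\CC$. In $M^n$, let $u_i$ have $a$ at coordinate $i$ and $b$ elsewhere, and let $v_J$ have $c$ on $J$ and $d$ elsewhere. These elements give~(I).

Now suppose that $\rho\in\Th(\CC)$. Then $\lambda$ fails in some $M\in\CC$, and $\lambda'$ fails in some $M'\in\CC$. By $\rho$, the model $M$ has two elements $u_0,u_1$ that have successors and a common predecessor, but no common successor. Likewise, $M'$ has two elements $v_0,v_1$ that have predecessors and a common successor, but no common predecessor.

Regard the subset $\{u_0,u_1\}^n\times\{v_0,v_1\}^n$ of $M^n\times(M')^n$ as a table with $2^n$ rows and $2^n$ columns. Two cells have a common successor exactly when they lie in the same row, and a common predecessor exactly when they lie in the same column. To encode a graph, assign rows to its vertices and columns to its edges, mark the cells of the incident pairs, and represent each vertex by a cell of its row.
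\end{proof}

\begin{theorem}\label{th:horn}
Let $\CC$ be the class of finite models of a universal Horn theory of a binary predicate. The following are equivalent:
\begin{itemize}
\item[(1)] $\CC$ is a Trakhtenbrot class for $\LL_3$;
\item[(2)] $\CC$ is a Trakhtenbrot class for $\LL$;
\item[(3)] neither $\rho\wedge\lambda$ nor $\rho\wedge\lambda'$ belongs to $\Th(\CC)$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly, (1) implies (2). If (3) fails, one of the theories in Lemma~\ref{lem:horn:dec} is a recursive separating set, so (2) fails. Finally, (3) implies (1) by Lemma~\ref{lem:horn:ind} and Theorem~\ref{th:main}.
\end{proof}

\subsection{Theories of graphs}

\begin{theorem}\label{th:graphs}
Let $\CC$ be a class of graphs that satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $\CC$ is closed under topological minors (for example, it is closed under minors);
\item[(b)] $\CC$ is defined by finitely many forbidden induced subgraphs, and, for some $t$, no member contains $K_{t,t}$ as a subgraph;
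\item[(c)] $\CC$ is closed under vertex-minors;
\item[(d)] $\CC$ is defined by one forbidden induced subgraph.
\end{itemize}
If $\CC$ has bounded clique-width, then it is not a Trakhtenbrot class even for $\LL$. Otherwise, it is a Trakhtenbrot class for $\LL_3$ and, in cases (a) and (b), for $\LL_3^-$.
\end{theorem}

\begin{proof}
If the clique-width is at most $k$, then the theory of all graphs of clique-width at most $k$ is a recursive separating set. Suppose that the clique-width, and hence the tree-width, is unbounded.

(a) Every planar graph is a minor of every graph of sufficiently large tree-width~\cite{RS}, and a minor of degree at most three is a topological minor. So $\Sp_1\subseteq\CC$, and Theorem~\ref{th:sparse} applies.

(b) A \emph{tripod} is a forest in which each component has at most three leaves. Lozin and Razgon~\cite{LR} proved that a finite set of forbidden induced subgraphs defines a class of bounded tree-width if, and only if, it contains a complete graph, a complete bipartite graph, a tripod, and the line graph of a tripod. We may add $K_{2t}$ and $K_{t,t}$ to the forbidden set. So this set contains no tripod, or it contains no line graph of a tripod. Let $s$ bound the number of vertices in the forbidden graphs. In a member of $\Sp_s$, every subgraph with at most $s$ vertices, or with at most $s$ edges, is a tripod. Hence, $\CC$ contains all members of $\Sp_s$ or all their line graphs, and Theorem~\ref{th:sparse} applies.

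(c) Rank-width is unbounded together with clique-width~\cite{OS}, and each comparability grid is a vertex-minor of every graph of sufficiently large rank-width~\cite{GKMW}. Apply Theorems~\ref{th:DMT} and~\ref{th:main}.

(d) Graphs with no induced four-vertex path have clique-width at most two, so the forbidden graph $G$ is not an induced subgraph of this path. The only other graphs that are bipartite and have a bipartite complement are $C_4$ and $2K_2$, and neither is a split graph. So $G$ lies outside one of three hereditary classes: the bipartite graphs, their complements, and the split graphs. That class is contained in $\CC$ and satisfies~(I). Apply Theorem~\ref{th:main}.
\end{proof}

\subsection{Examples}

The first example shows that Theorem~\ref{th:main} does not extend to the language of Section~\ref{sec:sparse}.

\begin{proposition}\label{prop:ex1}
There is a hereditary monadically independent class of graphs that is not a Trakhtenbrot class for $\LL_3^-$.
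\end{proposition}

\begin{proof}
Choose a graph $F$ on $\{0,\dots,r+1\}$ with the following property: for all $s\ne t$, each of the four patterns of adjacency to $s$ and $t$ is realized by some $l$ with $|l-s|>1$ and $|l-t|>1$. For large $r$, a random graph has this property. In the star $r$-crossings, complement the adjacency within each layer and between the layers adjacent in $F$. Let $\CC$ consist of the induced subgraphs of the resulting graphs. By Theorem~\ref{th:DMT}, $\CC$ is monadically independent.

A member that misses a layer is obtained from a forest by complementations with respect to at most $r+2$ parts. Such members have clique-width at most some $k$.

Consider a member that meets every layer. Each vertex has at least two neighbours and two non-neighbours. For distinct $u$ and $v$, the pair $(P(u,z),P(v,z))$ takes all four values. If the layers of $u$ and $v$ differ, this follows from the choice of $F$. If they coincide, $F$ provides two of the values, and $z=u$ and $z=v$ provide the other two. By induction, every $\LL_3^-$-formula is therefore equivalent to a Boolean combination of $x=y$, $P(x,z)$, and $P(y,z)$, the same one in all such members. So they all satisfy the same $\LL_3^-$-sentences.

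The $\LL_3^-$-sentences that are true in one such member and in all graphs of clique-width at most $k$ form a recursive separating set.
\end{proof}

The second example shows that the finiteness assumption in Theorem~\ref{th:graphs}(b) is needed.

\begin{proposition}\label{prop:ex2}
There is a hereditary class of graphs of degree at most three and of unbounded clique-width that is not a Trakhtenbrot class for $\LL$.
\end{proposition}

\begin{proof}
Let $G_n$ be the $n\times n$ hexagonal grid with each edge subdivided $n$ times, and let $\CC$ consist of the subgraphs of these graphs. This class has bounded degree and unbounded tree-width, so its clique-width is unbounded.

Let a sentence $\varphi$ of quantifier rank $q$ be refuted in a subgraph $G$ of $G_n$, where $n>10\cdot3^q$. Delete a middle edge of each subdivided edge that is wholly present in $G$. Each component is now a tree with at most three leaves. Join the ends of the deleted edges in pairs, first within components as far as possible, and then arbitrarily. The new graph has tree-width at most two, and every vertex keeps the isomorphism type of its ball of radius $3^q$. By Hanf's theorem~\cite{Li}, a bijection preserving these types implies agreement on sentences of quantifier rank $q$. So the new graph refutes $\varphi$.

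Thus, there is a computable function $g$ such that every sentence of rank $q$ refuted in $\CC$ is refuted in a graph of tree-width at most $g(q)$. The sentences that are true in all graphs of tree-width at most $g(q)$, where $q$ is their own rank, form a recursive separating set.
\end{proof}

\section{Conclusion}
\label{sec:concl}

\subsection{Remarks}

No class is a Trakhtenbrot class for two variables, since the two-variable fragment of $\QCl$ is itself recursive~\cite{Mo}. Heredity is essential in Theorem~\ref{th:main}. To see this, take the graphs with at least two vertices in which, for any two vertices, each of the four patterns of adjacency to them is realized by a third vertex. Every graph embeds in one of these, so the class is monadically independent. But all its members satisfy the same three-variable sentences.

The sets $\mathbb X$ and $\mathbb Y$ may be chosen effectively inseparable. A recursively enumerable set that contains one of them and avoids the other is then $\Sigma^0_1$-complete~\cite{Ro}. Our inseparability proofs give computable maps that send $\mathbb X$ to valid sentences and $\mathbb Y$ to sentences refuted in $\CC$. Hence, in the corresponding language, every recursively enumerable theory between $\QCl$ and $\Th(\CC)$ is $\Sigma^0_1$-complete, and $\Th(\CC)$ is $\Pi^0_1$-complete whenever $\CC$ is recursively enumerable. In particular, the theory of the finite models of a universal Horn sentence is either decidable in $\LL$ or $\Pi^0_1$-complete already in $\LL_3$.

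\subsection{Summary of results}

\begin{center}
\begin{tabular}{|p{6.2cm}|c|p{6cm}|}
\hline
\textbf{Class $\CC$}&\textbf{Language}&\textbf{$\QCl$ and $\Th(\CC)$ are inseparable}\\
\hline\hline
$\Sp_s$, or the line graphs of its members&$\LL_3^-$&for every $s$\\
\hline
hereditary and monadically independent&$\LL_3$&always\\
\hline
finite models of a universal Horn theory&$\LL_3$&iff $\rho\wedge\lambda,\ \rho\wedge\lambda'\notin\Th(\CC)$\\
\hline
graphs, closed under topological minors&$\LL_3^-$&iff the clique-width is unbounded\\
\hline
graphs, finitely many forbidden induced subgraphs, no $K_{t,t}$ as a subgraph&$\LL_3^-$&iff the clique-width is unbounded\\
\hline
graphs, closed under vertex-minors&$\LL_3$&iff the clique-width is unbounded\\
\hline
graphs, one forbidden induced subgraph&$\LL_3$&iff the clique-width is unbounded\\
\hline
\end{tabular}
\end{center}

\subsection{Future work}
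\label{sec:future}

The natural common generalization of cases (b) and (d) of Theorem~\ref{th:graphs} is the following statement, which we have not proved.

\begin{conjecture}
A class of graphs defined by finitely many forbidden induced subgraphs is a Trakhtenbrot class for $\LL_3$ if, and only if, its clique-width is unbounded.
\end{conjecture}

By Theorems~\ref{th:main} and~\ref{th:graphs}, it remains to consider the classes that are not monadically independent and whose members contain arbitrarily large complete bipartite subgraphs. Proposition~\ref{prop:ex2} shows that a proof must use the finiteness of the set of forbidden graphs.

\end{document}
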